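\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Open question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{On amenability and fractional iteration for semigroups of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Tits alternative and a Day--von Neumann theorem for semigroups of transcendental entire functions that are unbounded on every path to infinity. This class is residual among entire functions and contains all functions of order less than $1/2$. We extend to it Ritt's second theorem and the Julia--Fatou--Ritt theorem on permutable maps. For arbitrary entire functions, we show that a group $\Lambda\subset\R$ indexes a family of nonlinear fractional iterates if and only if it has rank one. We also give a negative answer to Sushkevich's problem for semigroups of rational maps.
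\end{abstract}

\section{Introduction and statements}

Cabrera and Makienko \cite{CM}, building on \cite{BHPT} and \cite{Pak}, proved that a non-exceptional semigroup of rational maps is right amenable exactly when it has no free subsemigroup of rank $2$. The link between the two properties is a common measure of maximal entropy. They asked for a similar description on other complex manifolds, and singled out entire functions as a difficult case. Here that measure does not exist, and even abelian semigroups are poorly understood.

We give such a description for a large class of entire functions. The role of the measure is taken by divisibility, which turns out to be a total order on a right amenable semigroup. Throughout, entire functions are non-constant, the product is composition, and $f^n$ is the $n$-th iterate of $f$.

\begin{definition}
An entire function is \emph{semiproper} if it is unbounded on every path tending to $\infty$.
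\end{definition}

The semiproper functions form a semigroup and a dense $G_\delta$ set in the space of entire functions (Lemma \ref{basic}). They include:
\begin{itemize}
\item all $f$ with $\limsup_{r\to\infty}\min_{|z|=r}|f(z)|=\infty$, hence, by Wiman's theorem, all functions of order less than $1/2$;
\item all functions with a multiply connected Fatou component \cite{Ba84}, and all functions whose fast escaping set $A_R(f)$ is a spider's web \cite{RS};
\item the functions $z+\sin z$, $2z+\sin z$ and $z+1+e^{-z}$.
\end{itemize}
The definition imposes no upper bound on growth and no regularity of growth. Periodic functions are not semiproper.

We call a transcendental function $f$ \emph{exceptional} if $f(z+c)=f(z)+mc$ for some $c\neq0$ and some integer $m$ with $|m|\ge2$. A semigroup $S$ is \emph{right reversible} if $Sa\cap Sb\ne\emptyset$ for all $a,b\in S$.

\begin{definition}
A semigroup $S$ of entire functions is \emph{rationally graded} if there are a homomorphism $\ell:S\to(\Q_{\ge0},+)$ and a group $G$ of affine maps such that, for all $a,b\in S$,
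$$a\circ G\subset G\circ a,\qquad \ell(a)=\ell(b)\iff b\in G\circ a.$$
The group $G$ is required to be either a finite group of rotations, or generated by a translation and at most one rotation of order $2$.
\end{definition}

\begin{theorem}\label{main}
Let $S$ be a semigroup of semiproper functions containing a transcendental function. The following are equivalent:
\begin{enumerate}
\item $S$ has no free subsemigroup of rank $2$.
\item Every finitely generated subsemigroup of $S$ has at most quadratic growth.
\item All subsemigroups of $S$ are right amenable.
\end{enumerate}
If some transcendental element of $S$ is not exceptional, these are also equivalent to each of the following:
\begin{enumerate}
\item[4.] $S$ is right amenable.
\item[5.] $S$ is right reversible.
\item[6.] $S$ is rationally graded.
\end{enumerate}
\end{theorem}

The main step does not need the assumption on exceptional functions.

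\begin{theorem}\label{graded}
A right reversible semigroup of semiproper functions containing a transcendental function is rationally graded.
\end{theorem}

\textbf{Remark.} Theorem \ref{main} is sharp in two respects. The semigroup $\langle z+\sin z,\ z+2\pi+\sin z\rangle$ has quadratic growth. For $f=2z+\sin z$, the semigroup $\langle f,z\pm2\pi\rangle$ is a semidirect product of abelian semigroups, so it is right amenable \cite{Kl}, but $\langle f,f+2\pi\rangle$ is free. Thus exceptional functions behave like the monomials in \cite{CM}.

\subsection{Ritt's theorem and permutable functions}

Ritt \cite{Ri22} described the polynomial solutions of $A\circ f=B\circ g$, and Ng and Wang \cite{NW} carried his theory over to finite Blaschke products. Eremenko and Rubel \cite{ER} studied divisibility of entire functions and proved that greatest common right factors exist. By exhausting the plane with domains on which all four maps are proper, we show that Ritt's list remains complete for semiproper functions. Let $T_d$ be the Chebyshev polynomial of degree $d$.

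\begin{theorem}\label{ritt}
Let $A,B,f,g$ be entire functions such that $A\circ f=B\circ g$ is semiproper. After possibly interchanging $f$ and $g$, we have
$$f=\alpha\circ P\circ h,\qquad g=\beta\circ Q\circ h,$$
where $h$ is entire, $\alpha$ and $\beta$ are affine, and one of the following holds:
\begin{enumerate}
\item[(a)] $P=z^d$ and $Q=z^r\varphi(z^d)$, with $\varphi$ entire, $0\le r<d$ and $\gcd(r,d)=1$;
\item[(b)] $P=T_d$ and $Q=T_e$, with $3\le d<e$ and $\gcd(d,e)=1$.
\end{enumerate}
\end{theorem}

By the work of Julia, Fatou and Ritt \cite{Ri23}, non-exceptional permutable rational maps share an iterate. The transcendental analogue is a long-standing problem, see \cite{Be05} and \cite{BRS}. Baker \cite{Ba62} proved that only countably many entire functions commute with a given transcendental one. These functions have been determined for special families, for instance in \cite{Ng}, and for almost all $f$ by Noda \cite{No}. The next theorem treats every semiproper $f$, with no assumption on $g$.

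\begin{theorem}\label{commute}
Let $f$ be transcendental and semiproper, and let $g$ be a non-affine entire function commuting with $f$. Then $g^m=f^n+c$ for some $m,n\ge1$ and $c\in\C$.
\end{theorem}

The pair $z+\sin z$, $z+2\pi+\sin z$ shows that the constant is needed.

\subsection{The connection with fractional iteration}

Theorem \ref{ritt} allows one to run the Euclidean algorithm in a right reversible semigroup. For polynomials the algorithm stops because the degree decreases. A transcendental function, however, can be infinitely divisible, and an algorithm that never stopped would produce fractional iterates of irrational order.

For a nonzero subgroup $\Lambda\subset\R$, a \emph{$\Lambda$-semiflow} is a family of non-affine entire functions $f_s$, indexed by the positive elements of $\Lambda$, with $f_s\circ f_t=f_{s+t}$. Baker's countability theorem excludes $\Lambda=\R$. We determine which groups occur, without assuming semiproperness.

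\begin{theorem}\label{flow}
A $\Lambda$-semiflow exists if and only if $\Lambda\subset c\,\Q$ for some $c>0$. Moreover, the functions that occur as $f_1$ in a $\Q$-semiflow of transcendental semiproper functions are dense in the space of entire functions.
\end{theorem}

\textbf{Remark.} Consequently $\Q$ cannot be replaced by $\Z$ in Theorem \ref{graded}. A $\Q$-semiflow is an abelian semigroup that lies in no finitely generated right amenable semigroup of semiproper functions. By \cite[Theorem 1]{CM}, nothing of this kind happens for non-exceptional polynomials.

\medskip

Our proofs of Theorems \ref{main}--\ref{commute} use closed level curves, and do not cover functions such as $e^z$.

\begin{question}
Does every finitely generated semigroup of entire functions either have polynomial growth or contain a free subsemigroup of rank $2$?
\end{question}

\subsection{Sushkevich's problem}

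Open question 3 of \cite{CM} asks whether every cancellative semigroup of rational maps embeds into a group. The answer is negative, because Malcev's obstruction \cite{Ma} can be realized by polynomials.

\begin{theorem}\label{sush}
Let $w(z)=8(z^4+z)$. The semigroup generated by
$$z^2,\quad (z+1)^2,\quad w(z),\quad w(z+1),\quad w(z)+1,\quad w(z)+6,\quad -w(z)-7$$
is cancellative and does not embed into a group.
\end{theorem}

It is shown in \cite{CM} that a cancellative free product of right amenable semigroups of rational maps embeds into a group. So this semigroup is not such a product, and Open question 5 of \cite{CM} also has a negative answer.

\section{Some background in entire functions and amenability of semigroups}

\subsection{Amenability of semigroups}

A semigroup is \emph{right amenable} if its bounded functions admit a mean invariant under right translations. Semigroups of entire functions are right cancellative. The following facts are standard.

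\begin{lemma}\label{amen}
Let $S$ be a semigroup of entire functions.
\begin{enumerate}
\item If $S$ is right amenable, or has no free subsemigroup of rank $2$, then $S$ is right reversible.
\item If all finitely generated subsemigroups of $S$ have subexponential growth, then $S$ is right amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
A right invariant mean gives mass $1$ to every $Sa$, so these sets meet. If two different words in $a,b$ are equal, cancel their common suffix. Either the remaining words end in different letters, or one of them is empty. In both cases $Sa\cap Sb\neq\emptyset$.

For the second part, let $B_n$ be the balls of a finitely generated subsemigroup. For a generator $a$ we have $B_na\subset B_{n+1}$ and $|B_na|=|B_n|$. Along a subsequence $|B_{n+1}|/|B_n|\to1$, so the uniform measures on $B_n$ accumulate at an invariant mean. The compactness of the set of means gives a mean invariant under all of $S$.
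\end{proof}

We also use Ore's theorem: a cancellative right reversible semigroup $M$ embeds into a group of the form $M^{-1}M$.

\subsection{Classical theorems}

Write $D_t=\{|z|<t\}$ and $\pi_n(z)=z^n$. We need four results.

\medskip

\textbf{Ritt--Engstrom} \cite{Ri22,En}. \emph{Let $A\circ f=B\circ g$ for polynomials, where $\deg f\le\deg g$ and $f,g$ have no common right factor of degree greater than $1$. Then the conclusion of Theorem \ref{ritt} holds, without interchange, with $h$ affine and $\varphi$ a polynomial.}

\medskip

\textbf{Cartwright} \cite[Chapter 2]{Ha}. \emph{A family of entire functions that is uniformly bounded on $D_1$, and has uniformly bounded valence on each disc, is uniformly bounded on each disc.}

\medskip

\textbf{Ahlfors} \cite{Ah}. \emph{Let $\Sigma$ be a compact bordered Riemann surface with $\chi(\Sigma)<0$, carrying a conformal metric that is smooth apart from finitely many cone points. There is a constant $C$ with the following property. Let $E$ be a bounded simply connected domain with piecewise analytic boundary, and let $\Psi:\overline E\to\Sigma$ be holomorphic and non-constant. Then the area of $\Psi$ is at most $C$ times the $\Psi$-length of the part of $\partial E$ not mapped into $\partial\Sigma$.} Area and length are counted with multiplicity.

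\medskip

\textbf{The abstract Mittag-Leffler theorem} (see \cite{DE}). \emph{Let $X_n$ be complete metric spaces and $X_{n+1}\to X_n$ continuous maps with dense image. Then the inverse limit has dense image in $X_1$.}

\subsection{Semiproper functions}

We call $t>0$ \emph{generic} if it is not the modulus of a critical value of any of the functions under discussion. This excludes countably many values.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A function $f$ is semiproper if and only if every component of every set $f^{-1}(D_t)$ is bounded. In that case each component is mapped properly onto $D_t$, and is a Jordan domain when $t$ is generic.
\item $A\circ f$ is semiproper if and only if $A$ and $f$ are.
\item A semiproper function with finitely many critical values is a polynomial.
\item The semiproper functions form a dense $G_\delta$ set for locally uniform convergence.
\end{enumerate}
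\end{lemma}

\begin{proof}
(1) A path to $\infty$ on which $|f|<t$ lies in an unbounded component. Conversely, cover the closure of an unbounded component by a locally finite family of discs on which $|f|<t+1$. K\"onig's lemma gives a path to $\infty$ in their union. Components are simply connected by the maximum principle, and the other assertions follow.

(2) The ``if'' part follows from (1). Suppose that $A\circ f$ is semiproper. Then so is $f$, and in particular $f$ is onto. For a component $V$ of $A^{-1}(D_t)$, any component $Z$ of $f^{-1}(V)$ is bounded. Hence $f:Z\to V$ is proper and $V=f(Z)$ is bounded.

(3) Let $D_s$ contain $f(0)$ and all critical values. For $t\ge s$ let $Z_t$ be the component of $f^{-1}(D_t)$ containing $0$. By the Riemann--Hurwitz formula, $Z_t\cap f^{-1}(D_s)$ has Euler characteristic $1$. It is a union of discs, so it equals $Z_s$. Thus the degree of $f$ on $Z_t$ is independent of $t$, and the domains $Z_t$ exhaust $\C$.

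(4) By (1), $f$ is semiproper if and only if, for each $n$, we have $|f|>n$ on some Jordan curve surrounding $D_n$. Each of these conditions is open, and non-constant polynomials satisfy all of them.
\end{proof}

The next lemma gives the form of the greatest common right factor (compare \cite{ER}) that we need.

\begin{lemma}\label{reduce}
Let $A\circ f=B\circ g$ with $f$ semiproper. Then $f=f_1\circ h$ and $g=g_1\circ h$ for entire functions $h,f_1,g_1$ such that $(f_1,g_1):\C\to\C^2$ is injective outside a countable set.
\end{lemma}

\begin{proof}
The map $(f,g)$ lifts to a map $h:\C\to X$, where $X$ is the normalization of an irreducible component of $\{A(x)=B(y)\}$. Let $f_1,g_1$ be the coordinate functions on $X$. The surface $X$ is neither compact nor hyperbolic, so it is $\C$ or $\C^*$. In the second case $h=e^\phi$, and the set $\{\operatorname{Re}\phi=0\}$ contains a path to $\infty$. On that path $f=f_1\circ h$ is bounded, which is impossible.
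\end{proof}

\begin{lemma}\label{fibres}
Let $k$ be transcendental. No non-constant entire function is constant on the fibres of $k^n$ for all $n$.
\end{lemma}

\begin{proof}
Choose a non-exceptional periodic point $p$ of $k$, of period $m$. Such a function would be constant on $\bigcup_nk^{-mn}(p)$. This set accumulates at every point of the Julia set \cite{Be93}.
\end{proof}

\section{Proofs of theorems}

\begin{proof}[Proof of Theorem \ref{ritt}]
By Lemmas \ref{basic} and \ref{reduce}, all four functions are semiproper, and we may assume that $(f,g)$ is injective outside a countable set. Put $F=A\circ f$. For large generic $t$, let $Z_t$ be the component of $F^{-1}(D_t)$ containing $0$. Then $V_t=f(Z_t)$ and $W_t=g(Z_t)$ are components of $A^{-1}(D_t)$ and $B^{-1}(D_t)$. Each of these three families of Jordan domains exhausts $\C$.

The boundary of each domain covers the circle $|w|=t$. Attach along it the corresponding connected covering of $\{|w|\ge t\}$. This turns each domain into a plane, and extends $f,g,A,B$ to polynomial maps with $\hat A\circ\hat f=\hat B\circ\hat g$. The preimage of $D_t$ under this composition is exactly $Z_t$. A common right factor of $\hat f$ and $\hat g$ of degree greater than $1$ would therefore identify uncountably many pairs of points of $Z_t$. So there is none, and the Ritt--Engstrom theorem applies.

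After interchanging $f$ and $g$ if necessary, choose a sequence $t\to\infty$ along which $\deg\hat f\le\deg\hat g$ and the same case, (a) or (b), occurs.

In case (a), $f$ has at most one critical point in each $Z_t$, hence in $\C$. By Lemma \ref{basic} it is a polynomial, and after affine changes $f=z^d$. Let $\omega=e^{2\pi i/d}$. For large $t$, multiplication by $\omega$ generates the deck group of $f|_{Z_t}$. The form of $\hat g$ gives an automorphism $\mu_t$ of $W_t$, of order $d$, with $g(\omega z)=\mu_t(g(z))$ on $Z_t$. This equation determines $\mu_t$, so these maps glue to an affine map of order $d$. After adding a constant to $g$, we get $g(\omega z)=\omega^rg(z)$ with $\gcd(r,d)=1$. Thus $g=z^r\varphi(z^d)$.

In case (b), each of $f$ and $g$ has exactly two critical values, so both are polynomials. All preimages of the critical values are double, except for two simple ones, and these two points are the same for $f$ and $g$. Move them to $\pm1$, and move the critical values to $\pm1$. Then $d^2(f(z)^2-1)=(z^2-1)f'(z)^2$, so $f=\pm T_d$. Likewise $g=\pm T_e$.
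\end{proof}

The next proposition replaces the descent on degrees. If $\Lambda$ has rank two, we can translate one failure of injectivity to many disjoint time intervals at a controlled cost. Each interval then roughly squares a conformal invariant, and the squaring outweighs the cost.

\begin{proposition}\label{rank}
Let $\Lambda\subset\R$ be a subgroup. For $s\in\Lambda$, $s\ge0$, let $k_s$ be an entire function, with $k_0=\mathrm{id}$ and $k_s$ non-affine for $s>0$. Suppose that for all $s,t$ there is an affine map $\gamma$ with $k_s\circ k_t=\gamma\circ k_{s+t}$. Then any two nonzero elements of $\Lambda$ are commensurable.
\end{proposition}

\begin{proof}
Otherwise we may assume that $\Lambda=\Z+\rho\Z$, with $\rho\in(0,1)$ irrational. All indices below lie in $\Lambda\cap[0,3]$.

\emph{Step 1: compactness.} Compose $k_s$ on the left with an affine map to obtain a function $\phi_s$ with
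$$\phi_s(0)=0,\qquad \max_{|z|\le1}|\phi_s(z)|=1,\qquad \phi_0=\mathrm{id}.$$
For $s\le s'$ there is an entire function $H_{s,s'}$ with $\phi_{s'}=H_{s,s'}\circ\phi_s$. In particular, the valence of $\phi_s$ on any disc is at most that of $\phi_3$. By Cartwright's theorem the family $\{\phi_s\}$ is locally bounded, and by the normalization its limits are non-constant.

For $e\in\{1,\rho\}$ write $\phi_s\circ k_e=\beta_{s,e}\circ\phi_{s+e}$ with $\beta_{s,e}$ affine. Then
$$\beta_{s,e}(0)=\phi_s(k_e(0)),\qquad |\beta_{s,e}'|=\max_{|z|\le1}|\phi_s(k_e(z))-\phi_s(k_e(0))|.$$
So the maps $\beta_{s,e}$ lie in a compact subset of the affine group. Moreover,
$$H_{s,s'}\circ\beta_{s,e}=\beta_{s',e}\circ H_{s+e,s'+e}.$$
For $L\ge1$, say that the interval $[s,s']$ \emph{folds within $L$} if $H_{s,s'}$ is not injective on $D_L$. We obtain a constant $C>1$ with the following property: if $[s,s']$ folds within $L$, then each of its translates by $\pm1$ or $\pm\rho$ that lies in $[0,3]$ folds within $CL$.

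\emph{Step 2: many disjoint folding intervals.} Fix $z\ne z'$ with $\phi_1(z)=\phi_1(z')$. Choose $C_0\ge1$ so that $\phi_s(z),\phi_s(z')\in D_{C_0}$ for all $s$. In any subdivision of $[0,1]$ by points of $\Lambda$ there are consecutive points $s<s'$ such that $\phi_s$ separates $z$ and $z'$ but $\phi_{s'}$ does not. Hence $[0,1]$ contains arbitrarily short intervals that fold within $C_0$.

By Dirichlet's theorem there are numbers $\varepsilon_j=a_j+b_j\rho\in\Lambda$ with
$$0<\varepsilon_j\le(j+1)^{-2},\qquad |b_j|\le(j+1)^2\qquad(j\ge1).$$
The sum $w_j=\varepsilon_1+\dots+\varepsilon_j$ lies in $(0,1)$, so it is the fractional part of $b\rho$ for some integer $b$ with $|b|\le(j+1)^3$. Thus $w_j$ can be reached from $0$ by at most $2(j+1)^3$ steps $\pm1,\pm\rho$, without leaving $[0,2]$.

Given $J$, choose an interval $I\subset[0,1]$ that folds within $C_0$ and is shorter than $\min_{j\le J}\varepsilon_j$. The intervals $I_j=I+w_j$, $1\le j\le J$, are disjoint and in increasing order. By Step 1, $I_j$ folds within
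$$L_j=C_0\,C^{2(j+1)^3}.$$
The numbers $L_j$ do not depend on $J$.

\emph{Step 3: the effect of a fold.} Fix $R$ with
$$\log R\ge1+\sum_{j\ge1}2^{-j}\log(66L_j).$$
Let $\Omega_s$ be the union of $\phi_s(D_R)$ and the bounded components of its complement. This is a bounded simply connected domain, and $H_{s,s'}(\Omega_s)\subset\Omega_{s'}$ by the open mapping theorem. Let $\psi_s:\Omega_s\to D_1$ be a Riemann map fixing $0$, and put
$$\eta_s=\max_{|z|\le1}|\psi_s(\phi_s(z))|>0.$$
By Schwarz's lemma $\eta_s$ is non-increasing in $s$, and $\eta_0=1/R<1/2$. We claim that
\begin{equation}\label{square}
\eta_{s'}\le66L\,\eta_s^2\qquad\text{whenever $[s,s']$ folds within $L$.}
\end{equation}

Put $\delta=16L\eta_s$. If $\delta>1/4$, the claim follows from monotonicity, so assume that $\delta\le1/4$. Koebe's distortion theorem and the normalization of $\phi_s$ give $1\le4\eta_s/|\psi_s'(0)|$. By the one-quarter theorem, $\Omega_s$ contains $D_{1/(16\eta_s)}$. Schwarz's lemma then gives $\psi_s(D_L)\subset D_\delta$.

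Consider the self-map $u=\psi_{s'}\circ H_{s,s'}\circ\psi_s^{-1}$ of $D_1$. It fixes $0$ and is not injective on $D_\delta$. Its Taylor coefficients have modulus at most $1$, so $|u'(\zeta)-u'(0)|\le4\delta$ on $D_\delta$. If $|u'(0)|>4\delta$, this would make $u$ injective on $D_\delta$. Hence $|u'(0)|\le4\delta$, and for $|\zeta|\le\eta_s$ we get
$$|u(\zeta)|\le4\delta\eta_s+2\eta_s^2\le66L\eta_s^2.$$
This proves \eqref{square}.

\emph{Step 4: conclusion.} Let $x_j$ be the value of $-\log\eta_s$ at the left endpoint of $I_j$, and let $x_{J+1}=-\log\eta_3$. Then $x_1\ge\log R$, and \eqref{square} gives $x_{j+1}\ge2x_j-\log(66L_j)$. By the choice of $R$, we get $-\log\eta_3\ge2^J$. But $J$ is arbitrary and $\eta_3>0$ does not depend on it, a contradiction.
\end{proof}

For the existence part of Theorem \ref{flow} we use the Mittag-Leffler theorem, as Dixon and Esterle \cite{DE} did for infinite compositions of entire maps.

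\begin{proof}[Proof of Theorem \ref{flow}]
Necessity is a special case of Proposition \ref{rank}. For sufficiency it is enough to prove the second assertion.

First, the $p$-th iterates are dense in the space of entire functions for every $p\ge2$. Indeed, given $f$ and $R$, consider the disjoint closed discs $E_j=\overline{D_{2R}}+5Rj$, $0\le j<p$. By Runge's theorem there is a polynomial $g$ that is arbitrarily close to $z+5R$ on $E_0,\dots,E_{p-2}$, and to $f(z-5R(p-1))$ on $E_{p-1}$. Then $g^p$ is arbitrarily close to $f$ on $D_R$.

Let $X$ be the space of semiproper functions. It is completely metrizable by Lemma \ref{basic}, and each map $g\mapsto g^{n+1}$ sends $X$ continuously onto a dense subset. By the Mittag-Leffler theorem, for a dense set of $g_1\in X$ there are $g_n\in X$ with $g_n=g_{n+1}^{n+1}$ for all $n$. The set remains dense when the affine maps are removed.

A non-affine $g_1$ of this kind is transcendental, since otherwise its degree would be an $n!$-th power for every $n$. So all $g_n$ are transcendental, and $f_{m/n!}=g_n^m$ is the required semiflow.
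\end{proof}

To prove Theorem \ref{graded} we need the following lemma.

\begin{lemma}\label{gamma}
Let $S$ be as in Theorem \ref{graded}. The set $\Gamma$ of affine maps $\gamma$ such that $y\circ\gamma=y$ for some $y\in S$ is a finite group of rotations about one point.
\end{lemma}

\begin{proof}
By reversibility, any finitely many elements of $\Gamma$ leave a common $y\in S$ invariant. So $\Gamma$ is a group. It contains no nontrivial translation, because semiproper functions are not periodic. Hence $\Gamma$ is abelian and has a common fixed point, say $0$. Its elements have finite order, since $y$ is non-constant.

Let $\gamma\in\Gamma$ have order $n$, so that some $y\in S$ has the right factor $\pi_n$. Let $f\in S$ be transcendental. By reversibility, Theorem \ref{ritt} applies to $\pi_n$ and $f$. The common factor $h$ is a polynomial, so
$$\pi_n=\alpha\circ\pi_d\circ h,\qquad f=\beta\circ(z^r\varphi(z^d))\circ h.$$
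From $\pi_n\circ\gamma=\pi_n$ we get $h\circ\gamma=\zeta h$ with $\zeta^d=1$. Hence $f\circ\gamma=\mu\circ f$ with $\mu$ affine. It follows that the exponents occurring in the Taylor series of $f'$ at $0$ are all congruent modulo $n$. This bounds $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
Fix a transcendental $f\in S$. After a conjugation, $\Gamma$ is the group of rotations of order $N$ about $0$.

\emph{Step 1: adjoining quotients.} Let $M$ be the set of entire functions $k$ such that $y\circ k\in S$ for some $y\in S$. It contains $S$ and the identity, and its elements are semiproper.

If $y\circ k=x$ and $y'\circ k'=x'$ with $x,y,x',y'\in S$, choose $u,u'\in S$ with $u\circ x=u'\circ y'$. Then $u\circ y\circ k\circ k'=u'\circ x'$, so $M$ is a monoid. The reversibility of $S$ also gives:
\begin{equation}\label{ore}
\text{for all $a,b\in M$ there are $x,y\in S$ with $x\circ a=y\circ b$.}
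\end{equation}
If moreover $b=k\circ a$ with $k$ entire, then $x=y\circ k$, so $k\in M$. In particular, the affine elements of $M$ form a group $G$.

\emph{Step 2: transcendental quotients are single-valued.} Suppose that $x\circ a=y\circ b$, where $y\in S$, the functions $x,a,b$ are entire, and
\begin{equation}\label{type}
a=\alpha\circ\pi_d\circ h,\qquad b=\beta\circ(z^r\varphi(z^d))\circ h
\end{equation}
as in Theorem \ref{ritt}, with $\varphi$ transcendental. Cancelling $h$ and replacing $z$ by $e^{2\pi i/d}z$, we see that $y$ is invariant under a rotation of order $d$ about $\beta(0)$. So $d$ divides $N$, and $\beta(0)=0$ if $d>1$. Therefore
\begin{equation}\label{K}
\pi_N\circ b=K\circ a\quad\text{for some entire function $K$.}
\end{equation}

We claim that $d=1$ when $a,b\in M$. Suppose that $d>1$. Then $0<r<d$, and $K(\alpha(w))$ is a constant multiple of $w^{rN/d}\varphi(w)^N$. Thus $K$ has exactly one zero whose multiplicity is not divisible by $N$.

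Some element of $S$ has the right factor $\pi_N$, so \eqref{ore} gives a relation $x'\circ\pi_N\circ a=y'\circ b$ with $x'$ entire and $y'\in S$. Here $\pi_N\circ a$ is a polynomial in $h$, while $b$ is a transcendental function of $h$. Cancelling $h$ and applying Theorem \ref{ritt}, we find that the pair $(\pi_N\circ a,b)$ also has the form \eqref{type}. By \eqref{K}, $\pi_N\circ b=K_1\circ\pi_N\circ a$ with $K_1$ entire, and so $K=K_1\circ\pi_N$.

The distinguished zero of $K$ is then fixed by $\Gamma$, so it is $0$. But the multiplicity of $K_1\circ\pi_N$ at $0$ is divisible by $N$. This proves the claim.

Together with Theorem \ref{ritt}, the claim leaves three possibilities for $a,b\in M$:
\begin{itemize}
\item $b=k\circ a$ with $k\in M$ transcendental;
\item $a=k\circ b$ with $k\in M$ transcendental;
\item $a=P\circ h$ and $b=Q\circ h$, with polynomials $P,Q$ of coprime degrees $p,q$.
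\end{itemize}

\emph{Step 3: in the third case $p=q=1$.} Suppose that $p<q$. Let $c\in M$ be transcendental, and compare $c\circ a=c\circ P\circ h$ with $b=Q\circ h$. These functions are algebraically independent. Also $b\ne k\circ c\circ a$ for every entire $k$, since $Q$ is a polynomial. By Step 2, $c\circ a=c_1\circ b$ with $c_1\in M$ transcendental. Repeating the argument, we obtain $c_0=c,c_1,c_2,\dots$ with
$$c_{n-1}\circ P=c_n\circ Q.$$

For $E\subset\C$ put $\Phi(E)=P(Q^{-1}(E))$. Then $c$ takes the constant value $c_n(w)$ on $\Phi^n(\{w\})$. Since $p<q$, a large disc $D$ satisfies $\Phi(D)\subset D$.

Near infinity, a branch of $\Phi^n$ is a Puiseux series with leading exponent $p^n/q^n$. So this algebraic function has at least $q^n$ branches, and $\Phi^n(\{w\})$ has at least $q^n$ points for all but finitely many $w$. Hence $c$ has valence at least $q^n$ on $D$ for every $n$, which is impossible.

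\emph{Step 4: the order.} Write $a\preceq b$ if $b\in M\circ a$. By Steps 2 and 3 this is a total preorder on $M$. The equivalence $a\sim b$ means that $b\in G\circ a$, and $a\prec b$ means that $b=k\circ a$ with $k$ transcendental. Comparison with the identity shows that every element of $M\setminus G$ is transcendental. The preorder is clearly preserved by composition on the right.

For $c\in M$, $k\in M\setminus G$ and $\gamma\in G$, we have:
\begin{enumerate}
\item[(i)] $c\prec k^n$ for large $n$;
\item[(ii)] $c\prec c\circ k$;
\item[(iii)] $c\circ\gamma\sim c$.
\end{enumerate}
Property (i) follows from Lemma \ref{fibres}. If (ii) failed, then $k^n\preceq c\circ k^n\preceq c$ for all $n$, contrary to (i).

Suppose that (iii) fails. Then $c\notin G$ and, after replacing $\gamma$ by $\gamma^{-1}$ if necessary, $c=k\circ c\circ\gamma$ for some $k\in M\setminus G$. Hence $c=k^n\circ(c\circ\gamma^n)$, and (ii) gives $k^n\prec c$ for all $n$. This again contradicts (i).

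By (ii) and (iii), the preorder is also preserved by composition on the left. By (iii), $c\circ G\subset G\circ c$.

\emph{Step 5: the grading.} We use H\"older's argument for archimedean orders. Let $m_n(a)$ be the largest $m\ge0$ with $f^m\preceq a^n$. This sequence is additive in $n$ up to a bounded error, so $\ell(a)=\lim m_n(a)/n$ exists. The element $(a\circ b)^n$ lies between $a^n\circ b^n$ and $b^n\circ a^n$, so $\ell$ is a homomorphism.

We have $\ell(f)=1$ and $\ell=0$ on $G$, while $\ell>0$ on $M\setminus G$ by (i). Since any two elements are comparable, $\ell(a)=\ell(b)$ if and only if $a\sim b$. For the same reason, $\ell(M)$ is the set of non-negative elements of a subgroup $\Lambda\subset\R$.

Choose $k_s\in M$ with $\ell(k_s)=s$ and $k_0=\mathrm{id}$. Then $k_s\circ k_t\in G\circ k_{s+t}$, and Proposition \ref{rank} gives $\Lambda\subset\Q$.

\emph{Step 6: the group $G$.} For $\gamma\in G$ we have $f\circ\gamma\in G\circ f$. If $\gamma$ has a fixed point, the Taylor series of $f'$ there shows that $\gamma$ has finite order. So $G$ consists of isometries, and $|f'|$ is $G$-invariant.

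If the translation subgroup of $G$ were not cyclic, its closure would contain a lattice or a line. Then $f'$ would be bounded or of the form $Ce^{\lambda z}$, so $f$ would be affine or periodic. Hence the translation subgroup is cyclic.

If it is nontrivial, then all linear parts in $G$ are $\pm1$. If it is trivial, then $G$ is a group of rotations about one point, and is finite by the Taylor series argument of Lemma \ref{gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{amen} gives (2)$\Rightarrow$(3)$\Rightarrow$(1)$\Rightarrow$(5) and (3)$\Rightarrow$(4)$\Rightarrow$(5). Theorem \ref{graded} gives (5)$\Rightarrow$(6). It remains to deduce (2) from (6), assuming either (1) or that $S$ contains a non-exceptional transcendental function.

By (6), elements with $\ell=0$ belong to $G$, and any two elements with $\ell>0$ have iterates that differ by an element of $G$. So $\ell>0$ exactly on the transcendental elements. In a finitely generated subsemigroup $S'$, the words of length at most $n$ give $O(n)$ values of $\ell$. If $G$ is finite, then $S'$ has at most linear growth.

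Let $G$ be infinite, and let $\tau$ generate its translation subgroup. No $a\in S$ is periodic, so $a\circ\tau=\tau^{m(a)}\circ a$ for a nonzero integer $m(a)$. The function $|m|$ is multiplicative and is constant on the fibres of $\ell$. There are therefore two cases.

\emph{Case 1: $|m(a)|\ge2$ for all transcendental $a\in S$.} All these functions are exceptional, so we are assuming (1). Suppose that $a$ and $\tau^j\circ a$ both lie in $S$, with $j\ne0$. Composing on the right with an element of $S$, we may take $a$ transcendental. The words of length $n$ in these two elements are
$$\tau^{\,j(\epsilon_0+\epsilon_1m(a)+\dots+\epsilon_{n-1}m(a)^{n-1})}\circ a^n,\qquad\epsilon_i\in\{0,1\}.$$
They are all distinct, which contradicts (1). So each fibre of $\ell$ has at most two elements, and $S'$ has at most linear growth.

\emph{Case 2: $|m|=1$ on $S$.} The equation $a\circ\gamma=\sigma_a(\gamma)\circ a$ defines an endomorphism $\sigma_a$ of $G$ that is bijective on $\langle\tau\rangle$. Since $G$ is infinite cyclic or infinite dihedral, $\sigma_a$ is an automorphism. Let $M'$ be the monoid generated by $G$ and $S'$, and extend $\ell$ to it by setting $\ell=0$ on $G$.

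If $a\circ x=a\circ y$ in $M'$, then $y=\gamma\circ x$ with $\sigma_a(\gamma)=\mathrm{id}$, so $x=y$. Also $a\circ b\in G\circ b\circ a$ for all $a,b\in M'$. Thus $M'$ is cancellative and right reversible. By Ore's theorem it embeds into a group $H=M'^{-1}M'$.

The homomorphism $\ell$ extends to $H$ with cyclic image. An element of its kernel has the form $x^{-1}\gamma x=\sigma_x^{-1}(\gamma)$, so the kernel is $G$. Hence $H$ is virtually $\Z$ or virtually $\Z^2$, and $S'$ has at most quadratic growth.
\end{proof}

To prove Theorem \ref{commute}, we first show that semiproperness passes to the centralizer.

\begin{proposition}\label{central}
An entire function $g$ that commutes with a transcendental semiproper function $f$ is semiproper.
\end{proposition}

\begin{proof}
Suppose that $g$ is bounded on a path to $\infty$. Apply Lemma \ref{gamma} to $\langle f\rangle$, and normalize so that $\Gamma$ is the group of rotations of order $N$ about $0$. We show that $\pi_N\circ f\circ g$ is constant on the fibres of $f^n$ for every $n\ge2$. This contradicts Lemma \ref{fibres}.

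By Lemma \ref{reduce}, write $f^n=F\circ h$ and $g=g_1\circ h$, with $(F,g_1)$ injective outside a countable set. Then $F$ is semiproper and $g\circ F=f^n\circ g_1$. Let $\Sigma$ be the normalization of any irreducible component of $\{F(z)=F(z')\}$. There are holomorphic maps
$$\Sigma\xrightarrow{\ g_1\times g_1\ }\Sigma'\xrightarrow{\ f\times f\ }\Sigma'',$$
where $\Sigma'$ and $\Sigma''$ are normalized components of $\{f^n(z)=f^n(z')\}$ and $\{f^{n-1}(z)=f^{n-1}(z')\}$. It suffices to prove that $\Sigma''$ is the graph of an affine map, since this map then lies in $\Gamma$.

Choose corresponding base points on the three surfaces, and let $t$ be large and generic. Let $\Sigma'_t$ and $\Sigma''_t$ be the components of $\{|f^n(z)|<t\}$ and $\{|f^{n-1}(z)|<t\}$ containing the base points. Both coordinates on $\Sigma'_t$ lie in one component $W$ of $f^{-n}(D_t)$, and both coordinates on $\Sigma''_t$ lie in $f(W)$. So these two surfaces have compact bordered closures, and $\Sigma'_t\to\Sigma''_t$ is proper.

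\emph{Step 1: $\chi(\Sigma'_t)\ge0$.} Let $Z$ be the component of $\{|g\circ F|<t\}$ containing both coordinates of the base point of $\Sigma$. Let $V$ be the component of $g^{-1}(D_t)$ containing $F(Z)$. It is simply connected and, for large $t$, contains a path to $\infty$ on which $|g|\le t-1$.

Since $F$ is semiproper, $F:Z\to V$ is a branched covering. The map $g_1$ injects a generic fibre of it into a fibre of $f^n|_W$, so its degree $d$ is finite. Over any Jordan domain compactly contained in $V$, the preimage is a union of discs and so contains at most $d-1$ critical points. Hence $F|_Z$ has finitely many critical values. Choose $r_0$ so that $D_{r_0}$ contains them and is not contained in $V$.

For $r>r_0$, every component $E$ of $V\cap\{r_0<|x|<r\}$ is simply connected. The part of $\Sigma$ over $V$ that contains the base point is unbranched over $E$, so it has a section over $E$. Composing with $g_1\times g_1$, we get a map $\Psi=(\Psi_1,\Psi_2):E\to\Sigma'_t$ with $f^n\circ\Psi_1=g$. It extends to $\overline E$ and sends $\partial E\cap\partial V$ into $\partial\Sigma'_t$.

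Give $\Sigma'_t$ the pull-back of the Euclidean metric by $f^n(z)$, and put
$$\mathcal A(r)=\iint_{V\cap\{r_0<|x|<r\}}|g'|^2,\qquad \mathcal L(r)=\int_{V\cap\{|x|=r\}}|g'|\,|dx|.$$
The Cauchy--Schwarz inequality gives $\mathcal L(r)^2\le2\pi r\mathcal A'(r)$. Every large circle meets the path and leaves $V$, so $\mathcal L(r)\ge1$. It follows that $\mathcal A(r)\to\infty$.

If $\chi(\Sigma'_t)<0$, then Ahlfors' theorem, summed over the components $E$, gives $\mathcal A(r)\le C(\mathcal L(r)+\mathcal L(r_0))$. Then $\mathcal A'(r)/\mathcal A(r)^2\ge c/r$ for some $c>0$ and almost all large $r$. This is impossible, because the left side is integrable at infinity.

\emph{Step 2: $\Sigma''$ is a graph.} By Step 1 and the Riemann--Hurwitz formula, $\Sigma''_t$ is a disc or an annulus. Each of its boundary curves is the graph of a deck transformation of the circle covering $f^{n-1}:\partial f(W)\to\partial D_t$. So the two projections $\Sigma''_t\to f(W)$ have degree equal to the number of boundary curves.

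If $\Sigma''_t$ is an annulus, then $\Sigma'_t\to\Sigma''_t$ is unramified, and the first projection $\Sigma''_t\to f(W)$ has exactly two critical values. Every critical value of $f|_W$ is one of these. By Lemma \ref{basic}, $f$ has infinitely many critical values, so this is impossible for large $t$.

Hence $\Sigma''_t$ is a disc for all large generic $t$, and both projections have degree $1$. Letting $t\to\infty$, we see that $\Sigma''$ is the graph of an automorphism of $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{commute}]
By Proposition \ref{central}, the abelian semigroup $\langle f,g\rangle$ consists of semiproper functions. By Theorem \ref{graded} it is rationally graded. Since $f$ and $g$ are not affine, $\ell(f)$ and $\ell(g)$ are positive. So $g^m=\gamma\circ f^n$ for some $m,n\ge1$ and $\gamma\in G$.

As $g^m$ commutes with $f^n$, so does $\gamma$. If $\gamma$ has finite order $j$, then $g^{mj}=f^{nj}$. Otherwise $\gamma$ is a translation.
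\end{proof}

\begin{proof}[Proof of Theorem \ref{sush}]
Call the semigroup $S$. It is right cancellative, so we must show that $e\circ p=e\circ q$ implies $p=q$ for each generator $e$ and all $p,q\in S$.

For distinct non-constant real polynomials $p$ and $q$, the equation $w\circ p=w\circ q$ gives
$$(p(z)+q(z))\,(p(z)^2+q(z)^2)=-1,$$
which is impossible. This settles the five quartic generators.

For the two quadratic generators, $p\neq q$ would give $p+q=0$ or $p+q=-2$. One of the two polynomials, say $q$, then has negative leading coefficient. All generators have even degree, so the leftmost letter of $q$ is $-w-7$. Thus $q(0)\equiv1$ and $p(0)\equiv7$ or $5\pmod8$. But at integers the generators take only the values $0,1,4,6$ modulo $8$. So $S$ is cancellative.

Now put
$$a=(z+1)^2,\quad b=z^2,\quad c=w(z+1),\quad d=w,$$
$$x=w,\quad y=w+1,\quad u=w+6,\quad v=-w-7.$$
Then $a\circ x=b\circ y$, $c\circ x=d\circ y$ and $a\circ u=b\circ v$. In a group these relations give $d^{-1}c=yx^{-1}=b^{-1}a=vu^{-1}$, and hence $cu=dv$. But $c\circ u=w\circ(w+7)$ differs from $d\circ v=w\circ(-w-7)$, because $w$ is not even.
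\end{proof}

\end{document}
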